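# Automorphism groups of multidimensional subshifts with quadratic complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimal $\mathbb Z$-subshift of linear complexity has a virtually cyclic automorphism group. We determine what remains of this theorem in higher dimensions. If $X$ is a faithful minimal $\mathbb Z^2$-subshift and $\kappa=\liminf p_X(n)/n^2$ is finite, then the shifts have index at most $2500\kappa$ in $\operatorname{Aut}(X)$. No hierarchical structure is assumed: we find, at every scale, a place where fractures meet, and count its images under automorphisms. The conclusion fails for every faster growth rate, and its analogue with $n^d$ fails for every $d\ge3$. We also prove that $\operatorname{Aut}(X)/\langle\sigma\rangle$ is locally finite for every transitive $\mathbb Z$-subshift of subquadratic complexity, closing the gap between theorems of Cyr and Kra and of Pavlov and Schmieding.

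## 1. Preliminaries

We first fix notation and state the problem. Background on shift spaces can be found in Lind and Marcus [15].

Throughout, $\|\cdot\|$ is the maximum norm and $B(z,R)$ is the closed ball for this norm. A function on a lattice is restricted to a subset of $\mathbb R^d$ by intersecting that subset with the lattice.

**Definition 1.** Let $\mathcal A$ be a finite set. The group $\mathbb Z^d$ acts on $\mathcal A^{\mathbb Z^d}$ by the **shifts** $(\sigma_vx)_u=x_{u+v}$. A **subshift** is a nonempty closed invariant set $X$. It is **transitive** if some orbit is dense, **minimal** if every orbit is dense, and **faithful** if $\sigma_v\ne\mathrm{id}$ on $X$ for all $v\neq0$. An **automorphism** is a homeomorphism of $X$ that commutes with the shifts.

The shifts form a central subgroup of the automorphism group $\operatorname{Aut}(X)$. When $X$ is faithful, we identify this subgroup with $\mathbb Z^d$.

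**Theorem 1** (Curtis–Hedlund–Lyndon). *Every automorphism $\varphi$ has a **radius**, that is, an integer $r\ge0$ such that $\varphi(x)_0$ depends only on $x|_{B(0,r)}$.*

**Observation 1.** If $x$ and $y$ agree on $B(z,R)$, then $\varphi(x)$ and $\varphi(y)$ agree on $B(z,R-r)$. Radii add under composition, and $\sigma_v$ has radius $\|v\|$.

**Lemma 2.** *Let $X$ be minimal and let $\psi\ne\mathrm{id}$ be an automorphism. There is an integer $s$ such that, for every $x\in X$, the points $x$ and $\psi(x)$ differ somewhere on $B(0,s)$. In particular, no point of a faithful minimal subshift has a nonzero period.*

*Proof.* The fixed points of $\psi$ form a proper closed invariant set, which must be empty. Compactness then gives $s$. ∎

**Definition 2.** The **complexity** $p_X(n)$ is the number of patterns with support $[0,n)^d$ that occur in $X$. In every dimension we write
$$\kappa(X):=\liminf_{n\to\infty}\frac{p_X(n)}{n^2}.$$

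**Observation 2.** The function $p_X$ is nondecreasing. Hence, if $p_X(a\ell+b)\ge(\gamma-o(1))\ell^2$ as the integer $\ell$ tends to infinity, then $\kappa(X)\ge\gamma/a^2$.

**Observation 3.** Let $\varphi\in\operatorname{Aut}(X)$ have radius $r$. The configurations $\tilde x_{(u,j)}=\varphi^j(x)_u$, for $x\in X$, form a $\mathbb Z^{d+1}$-subshift $\tilde X$, the **space-time subshift** of $\varphi$. The homeomorphism $x\mapsto\tilde x$ carries $\sigma_v\varphi^j$ to $\sigma_{(v,j)}$. By Observation 1, $p_{\tilde X}(n)\le p_X((2r+1)n)$.

For $d=1$, minimality and linear complexity force $\operatorname{Aut}(X)$ to be virtually $\mathbb Z$ [6, 9]. For $d\ge2$, the corresponding conclusion has been proved for particular families. These include the minimal Robinson shift [10], bijective substitutions [1] and primitive constant-shape substitutions [2, 3]. As far as we know, it has remained open whether complexity $O(n^d)$ alone makes the automorphism group of a faithful minimal subshift virtually $\mathbb Z^d$. We show that it does for $d=2$ (Theorem 12) and does not for $d\ge3$ (Proposition 13).

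We take the notion of a fracture from Bustos [1], who restricts symmetries by following them on special points whose rigid pieces meet along fractures. A symmetry erodes only a bounded layer of such a piece, and the rigidity of supertiles limits where a fracture can run. We have no supertiles, but lattices of local periods will play a similar role.

## 2. Local periods and fractures

In this section $\Lambda$ is a lattice in $\mathbb R^D$, with $D\ge2$, and $c$ is a function on $\Lambda$. We fix a scale $\ell>0$ and put $\lambda=D\ell$. A vector $v\in\Lambda$ is **short** if $\|v\|\le\ell$. It is a **period of $c$ on** $U\subseteq\mathbb R^D$ if $c(u+v)=c(u)$ for every $u\in U\cap\Lambda$.

**Definition 3.** A point $z\in\Lambda$ is a **corner of scale $\ell$** if the short periods of $c$ on $B(z,12\lambda)$ span a subspace of dimension at most $D-2$.

For $D=2$, this means that the ball has no nonzero short period. Our goal is to show that a configuration without periods has corners of every scale. In the plane, arguments of this kind go back to Epifanio, Koskas and Mignosi [13] and to Quas and Zamboni [17]. See also Durand and Rigo [12]. We need other lattices and dimensions, and give a complete proof.

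The first lemma is analogous to the rigidity of supertiles.

**Lemma 3.** *Let $v_1,\dots,v_k$ be linearly independent short vectors, let $z\in\Lambda$, and let $y\in z+\sum_i\mathbb Rv_i$. Suppose that the $v_i$ are periods of a function $g$ on the closed $\lambda$-neighborhood of the segment $[z,y]$. Then there is $z'\in z+\sum_i\mathbb Zv_i$ with*
$$\|z'-y\|\le\lambda,\qquad g(z')=g(z).$$
*If $y\in z+\sum_i\mathbb Zv_i$, we may take $z'=y$.*

*Proof.* Write $y=z+\sum_it_iv_i$ and follow the point $z+\sum_i\lfloor st_i\rfloor v_i$ as $s$ goes from $0$ to $1$. When several coefficients jump at once, change them one at a time. This gives a finite chain from $z$ to $z'=z+\sum_i\lfloor t_i\rfloor v_i$, with steps $\pm v_i$. Each point of the chain lies within $k\ell\le\lambda$ of the segment, so $g$ is constant along the chain. Finally, $\|z'-y\|\le k\ell$, and $z'=y$ if the $t_i$ are integers. ∎

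Assume for now that $c$ has no corner of scale $\ell$. For $z\in\Lambda$, let $L(z)$ be the real span of the short periods of $c$ on $B(z,8\lambda)$. Its dimension is $D-1$ or $D$. Let
$$P(z)=(c(z+u))_{u\in\Lambda\cap B(0,9\lambda)}$$
be the pattern around $z$. It determines the short periods on $B(z,8\lambda)$, and hence $L(z)$.

**Definition 4.** We call $z$ a **fracture point** if $L(z)$ is a hyperplane. This hyperplane is its **direction**.

In the absence of corners, a fracture can neither end nor cross another one.

**Lemma 4.** *Suppose that $c$ has no corner of scale $\ell$.*

1. *If $z$ is a fracture point with direction $\pi$, then every $y\in z+\pi$ lies within $\lambda$ of some $z'\in\Lambda\cap(z+\pi)$ with $P(z')=P(z)$.*
2. *All fracture points have the same direction.*

*Proof.* (1) Among the points $z'\in\Lambda\cap(z+\pi)$ with $P(z')=P(z)$, choose one nearest to $y$. Suppose that $\|y-z'\|>\lambda$.

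Since $z'$ is not a corner, $c$ has $D-1$ independent short periods on $B(z',12\lambda)$. They belong to $L(z')=\pi$, so they span $\pi$. They are also periods of the function $P$ on $B(z',3\lambda)$.

Let $y'$ be the point of $[z',y]$ at distance $\min(2\lambda,\|y-z'\|)$ from $z'$. Lemma 3 gives $z''\in\Lambda\cap(z+\pi)$ with $P(z'')=P(z)$ and $\|z''-y'\|\le\lambda$. Then
$$\|z''-y\|\le\max(\lambda,\ \|y-z'\|-\lambda)<\|y-z'\|,$$
contrary to the choice of $z'$.

(2) Suppose that fracture points $z_1,z_2$ have different directions $\pi_1,\pi_2$. The affine hyperplanes $z_i+\pi_i$ meet at some point $y$. By (1), we may replace each $z_i$ by a point with the same pattern within $\lambda$ of $y$. Then $B(z_2,8\lambda)\subseteq B(z_1,12\lambda)$. The short periods on the larger ball span $\pi_1$, and they are also periods on the smaller ball. Thus $\pi_1\subseteq\pi_2$, a contradiction. ∎

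**Proposition 5.** *If $c$ has no nonzero period on all of $\Lambda$, then it has a corner of every scale.*

*Proof.* Suppose that there is no corner of scale $\ell$. Let $\pi$ be the common direction of the fracture points. If there are none, let $\pi$ be any hyperplane spanned by vectors of $\Lambda$.

We claim that, for each $z\in\Lambda$, there are independent short vectors whose span contains $\pi$ and which are periods of $c$ on the $\lambda$-neighborhood of $z+\pi$. Let $N$ be the closed $2\lambda$-neighborhood of $z+\pi$.

Suppose first that $N$ contains a fracture point $z_0$. Choose a basis of $\pi$ among the short periods on $B(z_0,8\lambda)$. These vectors are periods on $B(z',8\lambda)$ whenever $P(z')=P(z_0)$. A point within $\lambda$ of $z+\pi$ is within $3\lambda$ of $z_0+\pi$. By Lemma 4, it is within $4\lambda$ of such a $z'$. This proves the claim in this case.

Suppose now that $N$ contains no fracture point. Then there are $D$ independent short periods on $B(z,8\lambda)$. It suffices to show that each of them, say $w$, is a period on $N$. Put
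$$E=\{u\in\Lambda:c(u+w)\ne c(u)\}.$$
If $E$ meets $N$, choose $u\in E\cap N$ nearest to $z$, so that $\|u-z\|>8\lambda$. Choose $u^*\in z+\pi$ with $\|u-u^*\|\le2\lambda$, and let $y\in[u^*,z]$ be at distance $4\lambda$ from $u^*$.

Since $u$ is not a fracture point, $c$ has $D$ independent short periods on $B(u,8\lambda)$. They are periods of the indicator function of $E$ on $B(u,7\lambda)$. As $\|y-u\|\le6\lambda$, Lemma 3 gives $u'\in E$ with $\|u'-y\|\le\lambda$. Then $u'\in N$, and
$$\|u'-z\|\le\lambda+\|u^*-z\|-4\lambda\le\|u-z\|-\lambda.$$
This contradicts the choice of $u$ and proves the claim.

Fix a nonzero $e\in\pi\cap\Lambda$. There are only finitely many families of short vectors. Hence there is $m\ge1$ such that $me$ lies in the group generated by any of these families whose span contains $\pi$. The claim and Lemma 3 now give $c(z+me)=c(z)$ for every $z\in\Lambda$, so $c$ has a nonzero period. ∎

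## 3. Corners and the growth of complexity

Moving a window around a corner produces many different patterns. In the plane, the next lemma is a weak form of known bounds toward Nivat's conjecture [8, 13, 17]. In higher dimensions, the parameter $q$ will let us gain an unbounded factor from minimality.

**Lemma 6.** *Let $D\ge2$, let $x\in\mathcal A^{\mathbb Z^D}$ have no nonzero period, and let $\ell,q$ be positive integers. Suppose that no nonzero vector of norm less than $q$ is a period of $x$ on any ball $B(z,12D\ell)$ with $z\in\mathbb Z^D$. Then $x$ contains at least*
$$\frac{(\ell+1)^D}{(1+2\ell/q)^{D-2}}$$
*different patterns on cubes of side $(24D+2)\ell+1$.*

*Proof.* Let $z$ be a corner of scale $\ell$, and let $L$ be the span of the short periods on $B(z,12D\ell)$. Thus $\dim L\le D-2$. For each $a\in\{0,\dots,\ell\}^D$, consider the pattern of $x$ on $B(z+a,(12D+1)\ell)$.

If $a\neq b$ give the same pattern, then $b-a$ is a short period on $B(z,12D\ell)$. Therefore $b-a\in L$ and $\|b-a\|\ge q$.

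The points giving the same pattern as $a$ thus form a $q$-separated subset of $(a+L)\cap B(a,\ell)$. Inside $a+L$, the open balls of radius $q/2$ around them are disjoint and lie in a ball of radius $\ell+q/2$. Comparing volumes, there are at most $(1+2\ell/q)^{D-2}$ such points. ∎

**Theorem 7.** *If $X$ is a faithful minimal $\mathbb Z^D$-subshift and $D\ge3$, then $p_X(n)/n^2\to\infty$.*

*Proof.* Fix $q$ and $x\in X$. Apply Lemma 2 to the finitely many shifts $\sigma_v$ with $0<\|v\|<q$. It shows that the hypothesis of Lemma 6 holds for all large $\ell$. By Observation 2,
$$\kappa(X)\ge\frac{(q/2)^{D-2}}{(24D+2)^2}.$$
Since $q$ is arbitrary, $\kappa(X)=\infty$. ∎

Cyr and Kra [7] used space-time configurations to transfer planar complexity bounds to automorphisms of $\mathbb Z$-subshifts. We can now do the same one dimension higher.

**Corollary 8.** *Let $X$ be a faithful minimal $\mathbb Z^2$-subshift with $\kappa(X)<\infty$. Then every automorphism of $X$ has a positive power that is a shift.*

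*Proof.* If $\varphi$ has no such power, its space-time subshift is a faithful minimal $\mathbb Z^3$-subshift. Theorem 7 and Observations 2 and 3 then give $\kappa(X)=\infty$. ∎

## 4. Planar subshifts and the linear complexity theorem

The one-dimensional result that we extend is the following. Related bounds were obtained by Coven, Quas and Yassawi [5].

**Theorem 9** (Cyr–Kra [6]; Donoso–Durand–Maass–Petite [9]). *If $X$ is a minimal $\mathbb Z$-subshift with $\liminf p_X(n)/n<\infty$, then $\operatorname{Aut}(X)/\langle\sigma\rangle$ is finite.*

The proof in [9] uses the fact that such a subshift has finitely many asymptotic components. In the plane, even a product of two Sturmian subshifts has uncountably many orbits of pairs that agree on a half-plane. We use corners instead.

Throughout this section, $X$ is a faithful minimal $\mathbb Z^2$-subshift. The main step is to find a corner whose images under a given group of automorphisms can all be told apart.

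**Lemma 10.** *If $\mathbb Z^2\le H\le\operatorname{Aut}(X)$ and $k=[H:\mathbb Z^2]$ is finite, then $k\le2500\,\kappa(X)$.*

*Proof.* Since $\mathbb Z^2$ is central of index $k$, the map $h\mapsto h^k$ is a homomorphism $H\to\mathbb Z^2$, namely the transfer [18, Chapter 10]. Define $t(h)\in\frac1k\mathbb Z^2$ by $h^k=\sigma_{kt(h)}$. Then $t$ is a homomorphism with $t(\sigma_v)=v$. Its image $\Lambda$ is a lattice containing $\mathbb Z^2$. Its kernel $T$ meets $\mathbb Z^2$ trivially, and so is finite.

Every element of $H$ is a shift composed with one of $k$ fixed coset representatives. Hence there is an integer $r$ such that each $g\in H$ has radius at most $\|t(g)\|+r$.

Choose $s$ as in Lemma 2 for all nonidentity elements of $T$, and put
$$f(y)=\{\tau(y)|_{B(0,s+1)}:\tau\in T\}\qquad(y\in X).$$
This function is $T$-invariant and depends only on $y|_{B(0,r')}$, for some integer $r'>s$. Fix $x\in X$. We obtain a well-defined configuration on $\Lambda$ by setting
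$$c(t(h))=f(hx).$$

We first show that $c$ has no nonzero period. Otherwise, multiplying a period by $k$ gives a nonzero period $v\in\mathbb Z^2$. Then $f(\sigma_u\sigma_vx)=f(\sigma_ux)$ for every $u\in\mathbb Z^2$. So there is $\tau_u\in T$ such that $\sigma_vx$ and $\tau_ux$ agree on $B(u,s+1)$.

If $\|u-u'\|\le1$, then $\tau_ux$ and $\tau_{u'}x$ agree on $B(u,s)$. The choice of $s$ forces $\tau_u=\tau_{u'}$. Thus $\sigma_vx=\tau x$ for a single $\tau\in T$. Lemma 2 gives $\sigma_v=\tau$, whence $v=t(\tau)=0$, a contradiction.

Let $\ell$ be a positive integer. By Proposition 5, $c$ has a corner $t(h_0)$ of scale $\ell$. Replacing $x$ by $h_0x$ translates $c$, so we may assume that the corner is $0$. Thus $c$ has no nonzero short period on $B(0,24\ell)$.

The set $S=\{h\in H:t(h)\in[0,\ell)^2\}$ contains $\ell^2$ elements of each coset of $\mathbb Z^2$, so $|S|=k\ell^2$. Put $R=25\ell+r+r'$, and suppose that $hx$ and $h'x$ agree on $B(0,R)$ for some $h,h'\in S$. By Observation 1, $f(ghx)=f(gh'x)$ whenever $\|t(g)\|\le25\ell$. That is,
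$$c(w+t(h))=c(w+t(h'))\qquad\text{for all }w\in\Lambda\cap B(0,25\ell).$$
Hence $t(h')-t(h)$ is a short period on $B(0,24\ell)$, and must vanish. It follows that $h'=\tau h$ for some $\tau\in T$. Since $hx$ and $\tau hx$ agree on $B(0,s)$, we get $\tau=\mathrm{id}$.

We have found $k\ell^2$ different patterns on $B(0,R)$. Therefore
$$p_X(50\ell+2r+2r'+1)\ge k\ell^2,$$
and Observation 2 completes the proof. ∎

This bounds the finite subgroups of $\operatorname{Aut}(X)/\mathbb Z^2$. The quotient could still be an infinite group of bounded exponent. A second count at a corner excludes this.

**Lemma 11.** *Suppose that $N\geq1$ and that $\varphi^N$ is a shift for every $\varphi\in\operatorname{Aut}(X)$. Then $[\operatorname{Aut}(X):\mathbb Z^2]\le(100N)^2\kappa(X)$.*

*Proof.* Let $\varphi_1,\dots,\varphi_k$ lie in different cosets of $\mathbb Z^2$, and let $r$ be a common radius for them and their inverses. Write
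$$\psi_{ij}=\varphi_i^{-1}\varphi_j,\qquad \psi_{ij}^N=\sigma_{v_{ij}}.$$
Take a large integer $m$ and put $\ell=2Nm$. By Lemma 2 and Proposition 5, some $x\in X$ has a corner of scale $\ell$ at $0$. We claim that the $km^2$ points
$$\sigma_a\varphi_ix,\qquad a\in\{0,\dots,m-1\}^2,\quad 1\le i\le k,$$
have different restrictions to $B(0,25\ell)$.

Suppose that $\sigma_a\varphi_ix$ and $\sigma_b\varphi_jx$ agree there. The automorphism $\psi=\sigma_{b-a}\psi_{ij}$ has radius $m+2r$. Applying $\varphi_i^{-1}\sigma_{-a}$, we see that $x$ and $\psi x$ agree on $B(0,25\ell-m-r)$. Applying successive powers of $\psi$, we see that $x$ and $\psi^Nx$ agree on
$$B(0,25\ell-N(m+2r)),$$
which contains $B(0,24\ell)$ once $m\ge2r$.

Now $\psi^N=\sigma_v$, where $v=N(b-a)+v_{ij}$. For large $m$ this vector is short, so the corner forces $v=0$. Thus $b-a=-v_{ij}/N$, and $\psi$ belongs to a finite set of automorphisms that does not depend on $m$. For large $m$, Lemma 2 gives $\psi=\mathrm{id}$. Hence $i=j$ and $a=b$, as claimed.

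It follows that $p_X(100Nm+1)\ge km^2$ for all large $m$. By Observation 2, $k\le(100N)^2\kappa(X)$. ∎

We can now assemble the main result.

**Theorem 12.** *Let $X$ be a faithful minimal $\mathbb Z^2$-subshift with $\kappa(X)<\infty$. Then $\operatorname{Aut}(X)$ is virtually $\mathbb Z^2$, and*
$$[\operatorname{Aut}(X):\mathbb Z^2]\le2500\,\liminf_{n\to\infty}\frac{p_X(n)}{n^2}.$$

*Proof.* By Corollary 8, each $\varphi\in\operatorname{Aut}(X)$ has finite order modulo the shifts. Lemma 10, applied to $\langle\mathbb Z^2,\varphi\rangle$, bounds this order by $2500\kappa(X)$. Thus $\operatorname{Aut}(X)/\mathbb Z^2$ has finite exponent, and it is finite by Lemma 11. A second application of Lemma 10, with $H=\operatorname{Aut}(X)$, gives the bound. ∎

We have not tried to optimize the constant. The linear dependence on $\kappa(X)$, however, cannot be improved.

**Example 1.** Let $Y$ be a Sturmian subshift and let $k\ge1$. Let $\mathbb Z^2$ act on $Y\times Y$ through $\sigma^k\times\mathrm{id}$ and $\mathrm{id}\times\sigma$. Reading the first coordinate in blocks of length $k$ presents this action as a faithful minimal subshift $X$ with $p_X(n)=(kn+1)(n+1)$. Thus $\kappa(X)=k$, while $\sigma\times\mathrm{id}$ has order $k$ modulo the shifts.

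## 5. Layered subshifts and the quadratic threshold

The following construction shows that the growth rate $n^2$ is optimal in Theorems 7 and 12. It builds on Cassaigne's examples [4] of aperiodic configurations with nearly quadratic complexity in higher dimensions. We use coprime periods so that some layers can slide independently of the others.

**Proposition 13.** *Let $d\ge2$, and let $\omega:\mathbb N\to(0,\infty)$ be nondecreasing and unbounded. There is a faithful minimal $\mathbb Z^d$-subshift $X$ such that $p_X(n)\le n^2\omega(n)$ for all large $n$, and such that $\operatorname{Aut}(X)/\mathbb Z^d$ has an element of infinite order.*

*In particular, for $d\ge3$, complexity $O(n^d)$ does not force $\operatorname{Aut}(X)$ to be virtually $\mathbb Z^d$.*

*Proof.* Fix distinct primes $b_1,\dots,b_d$ and a nondecreasing unbounded sequence $(n_k)_{k\ge0}$ of nonnegative integers. Write the points of $\mathbb Z^d$ as $(z,m)\in\mathbb Z^{d-1}\times\mathbb Z$.

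The **level** of the layer at height $m$ is the $2$-adic valuation $k$ of $3m+1$. Every $k\ge0$ occurs. The **type** of this layer is the number $j\in\{1,\dots,d\}$ congruent to $k$ modulo $d$. Put $q_k=b_j^{n_k}$. Let $i(j)=j$ for $j<d$, and $i(d)=1$. Define
$$x_{(z,m)}=\begin{cases}(j,1)&\text{if }q_k\text{ divides }z_{i(j)},\\(j,0)&\text{otherwise},\end{cases}$$
and let $X$ be the orbit closure of $x$. The symbol at $(z,m)$ repeats along $q_k\mathbb Z^{d-1}\times2^{k+1}\mathbb Z$. Hence each finite pattern repeats along a subgroup of finite index, and $X$ is minimal.

Let $\varphi$ shift the layers of type $d$ by the first basis vector $e_1$ and fix all other layers. This is a local rule, as is its inverse. By the Chinese remainder theorem, choose
$$s_N\equiv1\pmod{b_d^N},\qquad s_N\equiv0\pmod{b_1^N}.$$
Then $\sigma_{(\pm s_Ne_1,0)}x\to\varphi^{\pm1}(x)$. Both rules therefore preserve $X$, and $\varphi\in\operatorname{Aut}(X)$.

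Suppose that $\varphi^a(x)=\sigma_{(v,u)}x$. If $u\ne0$ has $2$-adic valuation $\alpha$, take $m$ of level $\alpha+1$. Then $m+u$ has level $\alpha$, and hence a different type. This is impossible because $\varphi$ preserves types, so $u=0$.

Each type has unbounded periods $q_k$. The layers of type $j<d$ therefore force $v_j=0$, and those of type $d$ then force $a=0$. Thus $X$ is faithful, and $\varphi$ has infinite order modulo the shifts.

It remains to count patterns. Let $2^{K-1}<n\le2^K$ and $Q=(b_1\cdots b_d)^{n_K}$. Consider the cube $(z,m)+[0,n)^d$. At most one of its layers has level at least $K$. The position of that layer, and the contents of all the others, are determined by $m\bmod2^K$ and $z\bmod Q$. There are at most $2nQ^{d-1}$ choices for these data.

The exceptional layer is determined by its type $j$ and a binary word of length $n$. Periods $q\le n$ that are powers of $b_j$ contribute at most $\sum q\le2n$ words. Larger periods contribute at most $n+1$ words, since such a word contains at most one $1$. Therefore
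$$p_X(n)\le2nQ^{d-1}\cdot d(3n+1)\le8d\,Q^{d-1}n^2.$$
Finally, let $(n_k)$ grow so slowly that $8d\,Q^{d-1}\le\omega(2^{K-1})$ for all large $K$. ∎

## 6. The one-dimensional case

For a transitive $\mathbb Z$-subshift with $\kappa(X)=0$, Cyr and Kra [7] proved that $\operatorname{Aut}(X)/\langle\sigma\rangle$ is a torsion group. Their theorem leaves open whether this group can contain an infinite finitely generated subgroup. Pavlov and Schmieding [16] proved that it cannot under the much stronger hypothesis
$$\liminf_{n\to\infty}\frac{\log(p_X(n)/n)}{\log\log\log n}=0.$$
They obtained a wider range conditionally on the Gap Conjecture for the growth of groups. We prove local finiteness throughout the subquadratic range, unconditionally.

Let $X$ be a $\mathbb Z$-subshift, and let $M$ be the space of locally constant functions $X\to\mathbb Q$. It is a module over $\mathbb Q[t^{\pm1}]$, with $tF=F\circ\sigma$. Put
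$$V=\mathbb Q(t)\otimes_{\mathbb Q[t^{\pm1}]}M,$$
and write $[F]$ for the image of $F$ in $V$. Automorphisms act $\mathbb Q(t)$-linearly on $V$ by $[F]\mapsto[F\circ h^{-1}]$. For $a\in\mathcal A$, let $F_a$ be the indicator function of $\{x:x_0=a\}$.

Viewing configurations as modules over a Laurent polynomial ring follows Kari and Szabados [14]. Here it gives a linear way to count fractures. Indeed, two points $x,y$ that agree on a left half-line define the linear map
$$[F]\longmapsto\sum_i\big(F(\sigma^ix)-F(\sigma^iy)\big)t^{-i}\in\mathbb Q((t^{-1})).$$

**Lemma 14.**

1. *If $[F]=0$, then $F\circ\sigma^q=F$ for some $q\ge1$.*
2. *If $G_1,\dots,G_k\in M$ depend only on the coordinates in $[-\rho,\rho]$ and have linearly independent images in $V$, then $p_X(n+2\rho)\ge kn$ for every $n$.*

*Proof.* (1) A nonzero Laurent polynomial annihilates $F$. All the sequences $(F(\sigma^ix))_{i\in\mathbb Z}$ therefore satisfy one linear recurrence, which can be solved in both directions. Since $F$ takes finitely many values, these sequences are periodic with uniformly bounded periods.

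(2) The $kn$ functions $G_j\circ\sigma^i$, with $0\le i<n$, are linearly independent over $\mathbb Q$. They depend on a common interval of length $n+2\rho$. The space of all functions of that interval has dimension $p_X(n+2\rho)$. ∎

The next step is a stabilization argument in the manner of Morse and Hedlund.

**Lemma 15.** *If $\kappa(X)=0$ and $H\le\operatorname{Aut}(X)$ is finitely generated, then the vectors $[F_a]$ lie in a finite-dimensional $H$-invariant subspace of $V$.*

*Proof.* Let $S$ be a finite symmetric generating set whose elements have a common radius $r$. Let $V_m$ be spanned by the vectors $[F_a\circ h]$, where $a\in\mathcal A$ and $h$ is a product of at most $m$ elements of $S$. These functions depend only on $[-rm,rm]$, so Lemma 14 gives
$$p_X((2r+1)m)\ge m\dim V_m.$$
If the spaces $V_m$ increased strictly at every step, then $\dim V_m\ge m$, and Observation 2 would give $\kappa(X)>0$. Hence $V_{m+1}=V_m$ for some $m$, and this space is $H$-invariant. ∎

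**Theorem 16.** *If $X$ is a transitive $\mathbb Z$-subshift with $\liminf p_X(n)/n^2=0$, then $\operatorname{Aut}(X)/\langle\sigma\rangle$ is locally finite.*

*Proof.* We may assume that $X$ is infinite. Fix a point $x$ with dense orbit.

We first recall why the quotient is torsion [7]. If $\varphi$ had infinite order modulo $\sigma$, the space-time configuration $\tilde x$ would have no nonzero period, because an automorphism fixing $x$ is the identity. Lemma 6, with $D=2$ and $q=1$, and Observations 2 and 3 would then give $\kappa(X)>0$.

Let $H\le\operatorname{Aut}(X)$ be finitely generated and contain $\sigma$. We must show that $[H:\langle\sigma\rangle]$ is finite. Let $W$ be the subspace given by Lemma 15. It is nonzero, since otherwise Lemma 14(1), applied to the $F_a$, would make $X$ finite.

The group $H$ acts on $\operatorname{End}(W)$ by conjugation, and $\sigma$ acts trivially. The image is therefore a finitely generated torsion linear group over $\mathbb Q(t)$, a field that embeds in $\mathbb C$. By Schur's theorem, every finitely generated torsion subgroup of $\mathrm{GL}_n(\mathbb C)$ is finite [11, §36]. Hence the subgroup $H_0$ of elements acting on $W$ as scalars has finite index in $H$.

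Let $\chi:H_0\to\mathbb Q(t)^\times$ record these scalars, and put $H_1=\ker\chi$. The group $\chi(H_0)$ is finitely generated, abelian, and torsion modulo $\chi(\langle\sigma\rangle)=\langle t\rangle$. Thus $H_1\langle\sigma\rangle$ has finite index in $H$. Since $H_1\cap\langle\sigma\rangle$ is trivial, $H_1\cong H_1\langle\sigma\rangle/\langle\sigma\rangle$ is finitely generated. It remains to show that $H_1$ is finite.

For $h\in H_1$ we have $[F_a\circ h-F_a]=0$. By Lemma 14(1), there is a single $q$ such that $F_a\circ h-F_a$ is $\sigma^q$-invariant for all $a$ and all $h$ in a finite symmetric generating set of $H_1$. The identity
$$F_a\circ(hh')-F_a=(F_a\circ h-F_a)\circ h'+(F_a\circ h'-F_a)$$
extends this invariance to every $h\in H_1$.

A continuous $\sigma^q$-invariant function is determined by its values at $x,\sigma x,\dots,\sigma^{q-1}x$. The functions $F_a\circ h-F_a$ take values in $\{-1,0,1\}$, and together they determine $h$. Therefore $|H_1|\le3^{q|\mathcal A|}$. ∎

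**Remark 1.** The threshold is again optimal. Take two Sturmian subshifts with slopes $\alpha,\beta$ such that $1,\alpha,\beta$ are rationally independent. Their product is a minimal $\mathbb Z$-subshift of complexity $(n+1)^2$, on which $\sigma\times\mathrm{id}$ has infinite order modulo the shift. Extending its points constantly in a second direction also shows that faithfulness is needed in Theorem 12.
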